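\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,parskip,booktabs}
\usepackage{hyperref}

\counterwithin{paragraph}{section}
\numberwithin{equation}{section}
\newcommand{\pg}{\paragraph{\hspace{-0.4cm}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}[1]{\texttt{#1}}
\newcommand{\nest}[1]{1\langle #1\rangle}

\title{Maximal real curves of degrees nine and ten with many nests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A real plane curve of degree nine has at most four nests. We
  construct six isotopy types of maximal curves in which four nests
  account for all of the ovals. We also show that, for four nests of
  odd size and at least eight further ovals, the Orevkov--Viro
  congruence is sufficient as well as necessary. The curves are
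  perturbations of a cuspidal quintic plus a double conic, and their
  ovals are found on a trigonal curve in a degeneration of the plane.
  The same method gives 22 types of maximal curves of degree ten with
  six nests and a single further oval.
\end{abstract}

\section{Introduction}

\pg A nonsingular real plane curve of degree \(d\) has at most
\(\frac12(d-1)(d-2)+1\) real components \cite{Harnack}, and is called
an {\em M-curve} if it has exactly this many. The first part of
Hilbert's sixteenth problem asks for the isotopy types of M-curves.
The answer is known for \(d\leq 7\) \cite{Viro}, and for \(d=8\) apart
from six cases \cite{Orevkov8}. For \(d=9\) it is far from known. The
main constructions are those of Korchagin \cite{Korchagin1,Korchagin2}
and Orevkov \cite{OrevkovRET}. Recently Geiselmann, Joswig, Kastner
and Wack \cite{GJKW} showed that combinatorial patchworking yields
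exactly 225 types.

\pg By a {\em nest of size \(\beta\geq1\)} we mean an oval which lies
inside no other oval and encloses \(\beta\) ovals, all of them empty.
A curve of degree nine has at most four nests, because a conic through
five would meet it twenty times. We are concerned with the extreme
case, that is with the isotopy types
\begin{equation}\label{eq:type}
  \langle J\sqcup\alpha\sqcup\nest{\beta_1}\sqcup\nest{\beta_2}
  \sqcup\nest{\beta_3}\sqcup\nest{\beta_4}\rangle,
  \qquad \alpha+\beta_1+\beta_2+\beta_3+\beta_4=24.
\end{equation}
Here \(J\) is the one-sided component and \(\alpha\) counts the empty
ovals outside the nests. Korchagin conjectured, and Orevkov and Viro
proved \cite{OrevkovViro}, that {\em if an M-curve of degree nine has
  type \eqref{eq:type} then \(4\) divides \(\alpha\)}. The complex
orientations of these curves are studied in \cite{OrevkovNests}. Our
main result says that every value of \(\alpha\) permitted by the
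congruence occurs, including \(\alpha=0\).

\paragraph{Theorem.}\label{thm:nine} {\em There is a real algebraic
  M-curve of degree nine of type \eqref{eq:type} in each of the
  following cases.
  \begin{itemize}
  \item[1.] \(\alpha=0\) and \((\beta_1,\ldots,\beta_4)\) is one of
    \[(1,1,1,21),\ (1,1,7,15),\ (1,1,11,11),\ (1,5,7,11),\
      (1,7,7,9),\ (5,5,7,7).\]
  \item[2.] \(\alpha=4\) and \((\beta_1,\ldots,\beta_4)\) is one of
    the ten quadruples with sum \(20\) in Table \ref{tbl:nine}.
  \item[3.] \(\alpha\in\{8,12,16,20\}\) and the \(\beta_i\) are any
    positive odd numbers with sum \(24-\alpha\).
  \end{itemize}
  In particular, if all \(\beta_i\) are odd and \(\alpha\geq 8\), then
  \eqref{eq:type} is realised if and only if \(4\) divides
  \(\alpha\).}

\paragraph{Theorem.}\label{thm:ten} {\em For each of the 22 sextuples
  in Table \ref{tbl:ten}, there is a real algebraic M-curve of degree
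  ten of type
  \(\langle 1\sqcup\nest{\beta_1}\sqcup\cdots\sqcup
  \nest{\beta_6}\rangle\).}

\paragraph{Remark.} Theorem \ref{thm:nine} falls short of a
classification of the types \eqref{eq:type}. There are 55 of them with
odd \(\beta_i\) and \(4\mid\alpha\). We realise 33 and prove nothing
about the others. The main point is Case 1: we know of no earlier
M-curve of degree nine with four nests and \(\alpha=0\). We have not,
however, compared our tables entry by entry with the lists in
\cite{Korchagin1,Korchagin2,OrevkovRET}, or with those of Chislenko
\cite{Chislenko} in degree ten, and we expect overlap when
\(\alpha>0\).

\paragraph{Remark.} Several ingredients have a history. The trigonal
curves of Section \ref{sct:trigonal} are built by Viro's method
\cite{Viro}. They are nodal versions of the trigonal M-curves
classified by Degtyarev, Itenberg and Kharlamov \cite{DIK}. Trigonal
curves were used to construct M-curves of degree nine by Orevkov
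\cite{OrevkovRET}, and perturbations of conics with high contact were
used in degree eight by Chevallier \cite{Chevallier}. What we add is a
way of placing a trigonal curve with 24 ovals inside a plane curve of
degree nine, so that the four ovals still missing appear around them.

\paragraph{Overview.} Section \ref{sct:strategy} reduces both theorems
to inequalities on the boundaries of a few discs. Section
\ref{sct:limits} describes the polynomials which arise as limits of
plane curves under a certain rescaling. Section \ref{sct:trigonal}
constructs the trigonal curves. We prove Theorem \ref{thm:nine} in
Section \ref{sct:nine} and Theorem \ref{thm:ten} in Section
\ref{sct:ten}. The only outside result needed for the constructions is
Harnack's bound.

\section{Strategy}\label{sct:strategy}

\paragraph{Definition.} Let \(F\) be a real polynomial on \(\RR^2\). A
{\em positive spot} of \(F\) is a closed topological disc such that
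\(F<0\) on its boundary and \(F>0\) at some interior point. A {\em
  negative spot} is a positive spot of \(-F\). A spot remains a spot
under perturbations of \(F\) which are uniformly small on it.

\paragraph{Lemma.}\label{lma:count} {\em Let \(F\) have degree at most
  \(d\). Suppose we are given closed discs
  \(D_1,\ldots,D_r\subset\RR^2\) with disjoint interiors, and \(s\)
  disjoint spots of \(F\), each in the interior of some \(D_k\).
  Suppose that:
  \begin{itemize}
  \item[(1)] \(F>0\) on each \(\partial D_k\);
  \item[(2)] each \(D_k\) contains a point outside the spots where
    \(F<0\);
  \item[(3)] \(r+s\) equals \(\frac12(d-1)(d-2)\) if \(d\) is odd, and
    \(\frac12(d-1)(d-2)+1\) if \(d\) is even.
  \end{itemize}
  Then there is an M-curve of degree \(d\) with one empty oval in each
  spot and one further oval \(O_k\) in each \(D_k\). The oval \(O_k\)
  encloses precisely the positive spots in \(D_k\).}

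Condition (2) is automatic if \(D_k\) contains a positive spot.

\begin{proof}
  The hypotheses are open, so we may assume that \(F\) defines a
  nonsingular projective curve of degree \(d\). Each spot contains a
  zero of \(F\) and has none on its boundary, so it contains an oval.
  The complement \(D_k'\) of the spots in \(D_k\) is connected and
  \(F\) takes both signs on it, so it too contains an oval \(O_k\).
  Counting the one-sided component when \(d\) is odd, we have reached
  Harnack's bound. Hence there are no other components. It follows
  that \(F>0\) on the part of \(D_k'\) outside \(O_k\), and \(F<0\) on
  the part inside. The sign of \(F\) on the boundary of a spot
  therefore determines on which side of \(O_k\) it lies.
\end{proof}

\pg We will obtain the spots from a curve of degree three in one
variable. Most of the sides of the discs \(D_k\) will come from
solitary nodes of that curve, which we blow up to produce whole lines
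on which its equation is positive.

\section{Limits of plane curves}\label{sct:limits}

\paragraph{Coordinates.} Let \(x,z\) be affine coordinates on the
plane and put
\[y=z-x^2-x^5.\]
The map \((x,z)\mapsto(x,y)\) is a polynomial automorphism of
\(\RR^2\). We describe all subsets and functions in the coordinates
\(x,y\), but the {\em plane degree} of a polynomial is its degree in
\(x,z\). Give \(x^iy^j\) the weight \(2i+13j\). The {\em initial form}
of a polynomial is the sum of its terms of least weight. If \(\theta\)
has initial form \(\theta_0\), of weight \(m\), then
\begin{equation}\label{eq:rescale}
  \eps^{-m}\theta(\eps^2X,\eps^{13}Y)\longrightarrow\theta_0(X,Y)
  \qquad(\eps\to0)
\end{equation}
coefficient by coefficient.

\paragraph{Four polynomials.} Besides \(x\) and \(z\), whose initial
forms are \(x\) and \(x^2\), we use the following.
\begin{center}
  \begin{tabular}{lcc}
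    \toprule
    Polynomial & Plane degree & Initial form\\
    \midrule
    \(Q=z-x^2\) & \(2\) & \(x^5\)\\
    \(N_0=Q-xz^2\) & \(3\) & \(y\)\\
    \(N_1=xQ-z^3\) & \(3\) & \(xy\)\\
    \(K=Q^2-2xz^2Q+z^5\) & \(5\) & \(y^2+x^{13}\)\\
    \bottomrule
  \end{tabular}
\end{center}
The first three initial forms follow from \(Q=x^5+y\) and
\(z=x^2+Q\). The last follows from the identity \(K=N_0^2+z^4Q\). The
curve \(K=0\) is the well-known quintic with an \(A_{12}\) cusp; see
\cite{Yoshihara}.

\paragraph{Lemma.}\label{lma:theta} {\em Let \(d\in\{9,10\}\). If
  \(i,j\geq0\) and \(2i+13j\leq5d\), then there is a real polynomial
  \(\theta_{i,j}\) of plane degree at most \(d\) with initial form
  \(x^iy^j\). For \(d=9\) we can take \(\theta_{3,3}=N_1^3\) and
  \(\theta_{16,1}=N_1Q^3\).}

\begin{proof}
  We have \(j\leq3\), so \(e=d-3j\geq0\), and the hypothesis reads
  \(i\leq j+5e/2\). Write \(i=a+b\) with \(0\leq a\leq j\) and
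  \(0\leq b\leq5e/2\). The product \(N_0^{j-a}N_1^a\) has plane degree
  \(3j\) and initial form \(x^ay^j\). Write \(b=5n+l\) with
  \(0\leq l\leq4\), and multiply \(Q^n\) by \(1,x,z,xz\) or \(z^2\)
  according as \(l=0,1,2,3\) or \(4\). The result has initial form
  \(x^b\) and plane degree \(\lceil2b/5\rceil\leq e\). Let
  \(\theta_{i,j}\) be the product of these two polynomials.
\end{proof}

\paragraph{Remark.} Our weight is one of the quasi-monomial valuations
studied in \cite{DHKRS}. It corresponds to the degeneration of
\(\PP^2\) to the surface \(x_1x_4=x_3^2+x_2^{13}\) in
\(\PP(1,2,13,25)\); see \cite{Manetti,Hacking}. Evans, Simonetti and
Urz\'ua \cite{ESU} describe the limits of octics on this surface by
the integer points of a triangle, and Lemma \ref{lma:theta} is an
elementary form of that description in degrees nine and ten. What
matters for us is that the triangle has only four rows of integer
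points.

\section{Trigonal curves with solitary nodes}\label{sct:trigonal}

\paragraph{Sign words.}\label{pg:words} Let \(N\in\{9,12\}\) and
choose signs \(\eta_1,\ldots,\eta_N\in\{\pm1\}\). Put
\(\eta_n^*=(-1)^{n+1}\eta_n\) and form the word
\begin{equation}\label{eq:word}
  \eta_N^*,\ldots,\eta_1^*,\eta_1,\ldots,\eta_N.
\end{equation}
We read it cyclically if \(N=9\) and linearly if \(N=12\). For each
even \(n\), exactly one of \(\eta_n,\eta_n^*\) is negative, and we
call that letter {\em marked}. The {\em expanded word} is obtained by
inserting, between any two equal neighbours, a third letter equal to
them. Thus a maximal run of length \(m\) becomes a run of length
\(2m-1\).

A {\em peak} of a polynomial is a nondegenerate local maximum with
value zero, and a {\em pit} is a nondegenerate local minimum with
value zero. Both are solitary nodes of its zero set.

\paragraph{Proposition.}\label{prp:trigonal} {\em There is a real
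  polynomial \(f(x,w)=p(x)w-w^3-q(x)\) with one pit for each marked
  letter of the expanded word, and one spot of the corresponding sign
  for each unmarked letter. These pits and spots have disjoint
  projections to the \(x\)-axis, which occur in the order of the
  expanded word. Moreover:
  \begin{itemize}
  \item if \(N=9\), there are \(4\) pits and \(24\) spots,
    \(\deg p\leq19\) and \(\deg q=29\);
  \item if \(N=12\), there are \(6\) pits and \(30\) spots,
    \(\deg p\leq24\) and \(\deg q=37\).
  \end{itemize}}

\begin{proof}
  Put \(L=19\) if \(N=9\), and \(L=24\) if \(N=12\). Set
  \(\eta_0=\eta_{N+1}=1\). Let \(i_0<\cdots<i_L\) be the first \(L+1\)
  positive integers prime to \(3\). Thus \(i_{2n}=3n+1\) and
  \(i_{2n-1}=3n-1\), and the interval \(I_k=[i_{k-1},i_k]\) has
  midpoint \(3k/2\). Let \(\omega\) be the convex continuous function
  on \([1,i_L]\) with \(\omega(1)=0\) and slope \(3k\) on \(I_k\). We
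  will take \(f=-g\), where
  \[g=w^3-\sum_{k=1}^Lp_k\,t^{\frac23\omega(3k/2)}x^kw
    +\sum_{l=0}^L\eta_{\lceil l/2\rceil}\,t^{\omega(i_l)}x^{i_l}
    +\sum_{n=1}^Nq_n\,t^{\omega(3n)}x^{3n},\]
  for a small \(t>0\) and suitable real numbers \(p_k,q_n\).

  {\em The pieces.} The function \(\omega(i)-3ki\) attains its minimum
  exactly on \(I_k\). Call this minimum \(-3m_k\), and put
  \(e_k(i)=\omega(i)-3ki+3m_k\geq0\). In
  \[g_k(X,W)=t^{3m_k}g(t^{-3k}X,t^{-m_k}W),\]
  the monomials \(W^3\), \(X^lW\) and \(X^i\) carry the powers \(0\),
  \(\frac23e_k(3l/2)\) and \(e_k(i)\) of \(t\). These are nonnegative
  integers, so we may set \(t=0\). With \(n=\lfloor k/2\rfloor\) and
  \(W=X^nV\), we get
  \[g_k|_{t=0}=
    \begin{cases}
      X^{3n}\left(V^3-p_kV+\eta_n(X+X^{-1})+q_n\right)
      &\mbox{if }k=2n,\\
      X^{3n}\left(V^3-p_kXV+\eta_nX+\eta_{n+1}X^2\right)
      &\mbox{if }k=2n+1.
    \end{cases}\]
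  Take the initial values \(p_{2n}=3\), \(q_n=0\) and
  \(p_{2n+1}=3\eta_n\eta_{n+1}\).

  For \(k=2n\), the bracket and its first derivatives vanish at
  \((X,V)=\pm(1,\eta_n)\), and its Hessian determinant there is
  \(12\). This gives solitary nodes at \((X,W)=(1,\eta_n)\) and
  \((-1,\eta_n^*)\).

  For \(k=2n+1\), the bracket and its first derivatives vanish at
  \((X,V)=(\eta_n\eta_{n+1},\eta_{n+1})\), with Hessian determinant
  \(3\). Exactly one of the equalities \(\eta_n=\eta_{n+1}\) and
  \(\eta_n^*=\eta_{n+1}^*\) holds. The solitary node is at
  \((X,W)=(1,\eta_n)\) in the first case and at \((-1,\eta_n^*)\) in
  the second.

  Since \(\partial_W^2g_k=6W\), each node is a peak of \(-g_k\) if
  \(W>0\) and a pit if \(W<0\).

  {\em Keeping the nodes.} We have found \(L+N\) nondegenerate
  critical points. They persist when \(t\) and the \(L+N\) parameters
  \(p_k,q_n\) vary slightly, and their critical values are smooth
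  functions of all these variables. At \(t=0\), the Jacobian of the
  critical values with respect to the parameters is block diagonal,
  with one block for each \(k\). For odd \(k\) the block is the
  nonzero number \(-X^kW\). For \(k=2n\) its rows are
  \((-X^{2n}W,X^{3n})\) evaluated at the two nodes, so it is
  \[\begin{pmatrix}-\eta_n&1\\(-1)^n\eta_n&(-1)^n\end{pmatrix},\]
  which is invertible. By the implicit function theorem, for small
  \(t>0\) we can choose the parameters so that all \(L+N\) critical
  values vanish, and the Jacobian is still invertible there.

  {\em Their order.} The nodes from the \(k\)th piece have
  \(x=\pm t^{-3k}(1+o(1))\). Writing \(+\) for a peak of \(f\) and
  \(-\) for a pit, the nodes with even \(k\) therefore spell the word
  \eqref{eq:word}. For \(1\leq n<N\), the node with \(k=2n+1\) is
  inserted into whichever of the pairs \((\eta_n,\eta_{n+1})\),
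  \((\eta_{n+1}^*,\eta_n^*)\) consists of equal letters, and it has
  their sign. The node with \(k=1\) lies between \(\eta_1^*\) and
  \(\eta_1\) and has their common sign. If \(N=9\), the node with
  \(k=19\) lies cyclically between \(\eta_9\) and \(\eta_9^*\) and
  again has their common sign. So the nodes spell the expanded word,
  which has \(L+N=28\) or \(36\) letters.

  {\em The spots.} Fix \(t\) and draw small discs around the nodes,
  with disjoint projections, such that \(f\) vanishes on each only at
  the node. Now vary the parameters slightly. Keep the critical values
  zero at the marked pits, and make them positive at the peaks and
  negative at the unmarked pits. The discs around the unmarked nodes
  become the required spots.
\end{proof}

\paragraph{Blowing up the pits.}\label{pg:blow_up} Let
\(f=pw-w^3-q\) have pits \((\xi_k,w_k)\) with distinct \(\xi_k\). Put
\(a(X)=\prod(X-\xi_k)\), and choose a real polynomial \(h\) with
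\(h(\xi_k)=w_k\). Write
\begin{equation}\label{eq:shift}
  f(X,h(X)+u)=-u^3-3h\,u^2+b_1u+b_0.
\end{equation}
Since the pits are singular points of \(f=0\), the polynomial \(a\)
divides \(b_1\) and \(a^2\) divides \(b_0\). Hence
\begin{equation}\label{eq:P0}
  P_0(X,Y)=\frac{f(X,h+aY)}{a^2}=-aY^3+A_2Y^2+A_1Y+A_0
\end{equation}
is a polynomial, with \(A_2=-3h\), \(A_1=b_1/a\) and \(A_0=b_0/a^2\).
Spots of \(f\) away from the lines \(X=\xi_k\) become spots of
\(P_0\), with the same signs and projections.

The quadratic part of \eqref{eq:shift} at the \(k\)th pit is
\[A_2(\xi_k)u^2+A_1(\xi_k)uv+A_0(\xi_k)v^2,\qquad
  v=a'(\xi_k)(X-\xi_k),\]
and it is positive definite. So {\em \(P_0(\xi_k,Y)\) is a quadratic
  in \(Y\) with positive leading coefficient and no real root}. We
call such a quadratic {\em positive}.

\section{Degree nine}\label{sct:nine}

\paragraph{Proposition.}\label{prp:nine} {\em Let \(N=9\). Suppose
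  that the four marked letters cut the cyclic expanded word into arcs
  containing \(\beta_1,\ldots,\beta_4\geq1\) plus signs. Then
  \eqref{eq:type} is realised by an M-curve of degree nine.}

The proof occupies \ref{pg:infinity}--\ref{pg:end}.

\paragraph{Moving one pit to infinity.}\label{pg:infinity} Take \(f\)
from Proposition \ref{prp:trigonal}, and let \(x_*\) be the abscissa
of one of its four pits. Replace \(f\) by
\(X^{30}f(x_*-1/X,w/X^{10})\). This preserves signs and cyclic order.
The new \(f\) has the same shape, with \(\deg p\leq20\) and
\(\deg q\leq30\). It has three pits, over points
\(\xi_1<\xi_2<\xi_3\), and the polynomial \(s^{30}f(1/s,v/s^{10})\)
has a pit at some point \((s,v)=(0,v_0)\). After renumbering, the four
intervals cut out by the \(\xi_k\) carry \(\beta_1,\ldots,\beta_4\)
positive spots.

Apply \ref{pg:blow_up} to the three finite pits, choosing \(h\) of
degree at most \(10\) with \(v_0\) as its coefficient of \(X^{10}\).
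The pit at infinity gives \(\deg b_1\leq19\) and \(\deg b_0\leq28\).
Therefore \(A_2,A_1,A_0\) have degrees at most \(10,16,22\). Their
coefficients in these degrees are those of the quadratic part at the
pit at infinity, so they form a positive quadratic. After multiplying
\(P_0\) by a positive constant, we may write this quadratic as
\(W^2+bW+c\).

\paragraph{Adding the term \(X^{23}\).}\label{pg:notch} For
\(R,M>0\), define the {\em notch}
\[T(R,M)=\{X\leq-R,\ |Y|\leq M|X|^{13/2}\}.\]
On \(T(R,1)\), write \(Y=X^6W\), so that \(|W|\leq|X|^{1/2}\). The
cubic term of \(P_0\) is then \(X^{22}W^2\cdot O(|X|^{-1/2})\). Hence
\[P_0=X^{22}(W^2+bW+c)(1+o(1))\]
as \(X\to-\infty\), uniformly on the notch. Choose \(R\) so large that
all spots and all lines \(X=\xi_k\) lie in \(X>-R\), that \(P_0>0\) on
\(T(R,1)\), and that \(P_0\geq\frac12|X|^{23}\) on its two curved
sides.

Choose \(0<\mu<\frac12\) so small that \(P_0+\mu X^{23}\) keeps the
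spots, is positive on the vertical side of \(T(R,1)\), and restricts
to a positive quadratic on each line \(X=\xi_k\). It is also positive
on the curved sides. Put \(M=\mu^{-1/2}>1\) and
\[P(X,Y)=\mu^{-1}P_0(X,\sqrt\mu\,Y)+X^{23}.\]
By the degree bounds in \ref{pg:infinity},
\begin{equation}\label{eq:P}
  P=X^{10}(Y^2+X^{13})+\sum_{2i+13j\leq45}c_{i,j}X^iY^j.
\end{equation}
We record its properties:
\begin{itemize}
\item[(i)] \(P\) has 24 spots in \(X>-R\), with the same signs and
  projections as those of \(f\);
\item[(ii)] \(P>0\) on \(\partial T(R,M)\);
\item[(iii)] the coefficient of \(Y^3\) is \(c_{3,3}\,a(X)\), with
  \(c_{3,3}<0\);
\item[(iv)] \(P(\xi_k,Y)\) is a positive quadratic for \(k=1,2,3\).
\end{itemize}

\paragraph{The curve.} Using Lemma \ref{lma:theta} with \(d=9\),
define
\[F_\eps=Q^2K+\sum_{2i+13j\leq45}c_{i,j}\,\eps^{46-2i-13j}\,
  \theta_{i,j}.\]
This has plane degree at most nine. The initial form of \(Q^2K\) is
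\(x^{10}(y^2+x^{13})\), so \eqref{eq:rescale} gives
\begin{equation}\label{eq:limit}
  \eps^{-46}F_\eps(\eps^2X,\eps^{13}Y)\longrightarrow P(X,Y)
\end{equation}
coefficient by coefficient. For small \(\eps>0\), the rescaled spots
of \(P\) are therefore spots of \(F_\eps\). The four discs will extend
beyond the region controlled by \eqref{eq:limit}, so we need some
further estimates.

\paragraph{A fixed square.}\label{pg:square} Let
\(S=[-\rho,\rho]^2\) in the \((x,y)\)-plane, and let
\[U=\{x<0,\ |y|<M|x|^{13/2}\}.\]
Choose \(0<\rho<1\), independent of \(\eps\), so small that
\(M\rho^{13/2}<\rho\) and the following hold:
\begin{itemize}
\item[(a)] \(K>0\) on \(S\setminus U\), except at the origin;
\item[(b)] \(Q^2K\geq\gamma|x|^{23}\) on \(S\cap\partial U\), for some
  \(\gamma>0\);
\item[(c)] if \(Q^2K=\sum u_j(x)y^j\), then
  \(\sum_{j\geq4}u_j(x)y^{j-4}\geq\frac12\) on \(S\).
\end{itemize}
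To see that this is possible, note that outside \(U\) we have
\[y^2+x^{13}\geq\frac{M^2-1}{M^2+1}\left(y^2+|x|^{13}\right),\]
while the other terms of \(K\) are \(o(y^2+|x|^{13})\) at the origin.
This gives (a). It also gives (b), because \(Q=x^5(1+o(1))\) on
\(\partial U\). Condition (c) holds near the origin because \(Q^2K\)
restricts to \(y^4+y^7\) on \(x=0\).

Let \(S_\eps\) be the closed disc obtained from \(S\) by removing
\(U\cap\{x<-R\eps^2\}\). It is a square with a notch cut into its left
side, and it contains the 24 spots in its interior when \(\eps\) is
small.

\paragraph{Lemma.}\label{lma:boundary} {\em For small \(\eps>0\), we
  have \(F_\eps>0\) on \(\partial S_\eps\).}

\begin{proof}
  Consider first the compact set \(\partial S\setminus U\). By (a),
  \(F_0=Q^2K\) is nonnegative there and vanishes only where \(Q=0\).
  At such a point \(x=\pm\rho\) and \(N_1=-x^6\). The only monomials
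  of weight \(45\) are \(x^3y^3\) and \(x^{16}y\), so at this point
  \[\left.\frac{\partial F_\eps}{\partial\eps}\right|_{\eps=0}
    =c_{3,3}N_1^3+c_{16,1}N_1Q^3=-c_{3,3}\,\rho^{18}>0\]
  by (iii). Thus \(F_\eps>F_0\geq0\) on a fixed neighbourhood of these
  points in \(\partial S\setminus U\), for all small \(\eps>0\). On
  the rest of \(\partial S\setminus U\), the function \(F_0\) is
  bounded below by a positive constant, so \(F_\eps>0\) there too.

  Next consider the curved sides of the notch. Every monomial of
  \(\theta_{i,j}\) has weight at least \(2i+13j\), so
  \(\theta_{i,j}=O(|x|^{i+13j/2})\) on \(S\cap\partial U\). Hence the
  \((i,j)\) term of \(F_\eps\) is bounded there by a constant times
  \[|x|^{23}\left(\eps|x|^{-1/2}\right)^{46-2i-13j}.\]
  The exponent \(46-2i-13j\) is at least one. By (b), there is a
  constant \(R'>R\), independent of \(\eps\), such that \(F_\eps>0\)
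  on the part of \(S\cap\partial U\) where \(|x|\geq R'\eps^2\).

  What remains of \(\partial S_\eps\) is the rescaled image of the
  compact set \(\partial T(R,M)\cap\{X\geq-R'\}\). Here positivity
  follows from (ii) and \eqref{eq:limit}.
\end{proof}

\paragraph{Lemma.}\label{lma:cuts} {\em For \(k=1,2,3\) and small
  \(\eps>0\), there is a real number \(x_k=\eps^2(\xi_k+o(1))\) such
  that \(F_\eps(x_k,y)>0\) for all \(|y|\leq\rho\).}

\begin{proof}
  Write \(F_\eps=\sum_j\phi_j(x)y^j\). By \eqref{eq:limit}, the
  polynomial \(\eps^{13j-46}\phi_j(\eps^2X)\) converges to the
  coefficient of \(Y^j\) in \(P\). For \(j=3\), this limit has a
  simple root at \(\xi_k\) by (iii). So \(\phi_3\) has a real root
  \(x_k=\eps^2(\xi_k+o(1))\). At this root,
  \[F_\eps(x_k,y)=\left(\phi_0+\phi_1y+\phi_2y^2\right)
    +y^4\sum_{j\geq4}\phi_jy^{j-4}.\]
  If we substitute \(y=\eps^{13}Y\) in the first bracket and divide by
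  \(\eps^{46}\), its coefficients converge to those of
  \(P(\xi_k,Y)\). By (iv), the bracket is therefore a positive
  quadratic for small \(\eps\). The last sum is positive for
  \(|y|\leq\rho\) by (c), since the coefficients of \(F_\eps\)
  converge to those of \(Q^2K\).
\end{proof}

\pg\label{pg:end} The three segments \(x=x_k\) lie to the right of the
notch, and cut \(S_\eps\) into four discs \(D_1,\ldots,D_4\). By
Lemmas \ref{lma:boundary} and \ref{lma:cuts}, \(F_\eps\) is positive
on their boundaries. They contain 24 spots in all, and \(D_k\)
contains exactly \(\beta_k\geq1\) positive ones. Since
\(4+24=\frac12\cdot8\cdot7\), Lemma \ref{lma:count} applies, after
returning to the coordinates \(x,z\). The positive spots fill the four
nests, and the negative spots give the \(\alpha\) exterior ovals. This
proves Proposition \ref{prp:nine}. \qed

\paragraph{Proof of Theorem \ref{thm:nine}.} For each sequence in
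Table \ref{tbl:nine}, the cyclic word \eqref{eq:word} has four runs of
minus signs, each containing one marked letter. If the four runs of
plus signs have lengths \(m_k\), then \(\beta_k=2m_k-1\), and these
are the numbers in the table. For example,
\(\eta=\sg{+++-+++-+}\) has \(\eta^*=\sg{+-+++-+++}\). The cyclic word
is \sg{+++-+++-++++-+++-+}, whose plus runs have lengths \(3,4,3,4\).
This gives \((5,5,7,7)\).

Proposition \ref{prp:nine} now realises every entry. The entries with
\(\alpha\geq8\) comprise all partitions of \(16\), \(12\), \(8\) and
\(4\) into four odd parts. The ``only if'' in the last assertion is
the theorem of Orevkov and Viro. \qed

\begin{table}[htb]
  \centering\small
  \begin{tabular}{cll@{\qquad\qquad}cll}
    \toprule
    \(\alpha\) & \(\eta_1\cdots\eta_9\) & Nest sizes &
    \(\alpha\) & \(\eta_1\cdots\eta_9\) & Nest sizes\\
    \midrule
    0 & \sg{+++++++++} & \(1,1,1,21\)  & 8  & \sg{-+++++++-} & \(1,1,1,13\)\\
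    0 & \sg{+++++++-+} & \(1,1,7,15\)  & 8  & \sg{-++++++--} & \(1,1,3,11\)\\
    0 & \sg{+++++-+-+} & \(1,1,11,11\) & 8  & \sg{-+++++--+} & \(1,1,5,9\)\\
    0 & \sg{+++++-+++} & \(1,5,7,11\)  & 8  & \sg{-++++-+--} & \(1,1,7,7\)\\
    0 & \sg{+++-+-+++} & \(1,7,7,9\)   & 8  & \sg{-++-+-++-} & \(1,3,3,9\)\\
    0 & \sg{+++-+++-+} & \(5,5,7,7\)   & 8  & \sg{-++++-++-} & \(1,3,5,7\)\\
    4 & \sg{++++++++-} & \(1,1,1,17\)  & 8  & \sg{+--+++--+} & \(1,5,5,5\)\\
    4 & \sg{+++++++--} & \(1,1,3,15\)  & 8  & \sg{+++--++--} & \(3,3,3,7\)\\
    4 & \sg{++++++--+} & \(1,1,5,13\)  & 8  & \sg{-++-+++--} & \(3,3,5,5\)\\
    4 & \sg{+++++-+--} & \(1,1,7,11\)  & 12 & \sg{-+++++---} & \(1,1,1,9\)\\
    4 & \sg{++++--+-+} & \(1,1,9,9\)   & 12 & \sg{-++++--+-} & \(1,1,3,7\)\\
    4 & \sg{+++++-++-} & \(1,3,5,11\)  & 12 & \sg{-+++--+--} & \(1,1,5,5\)\\
    4 & \sg{+++-+-++-} & \(1,3,7,9\)   & 12 & \sg{-++-++---} & \(1,3,3,5\)\\
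    4 & \sg{+++-++++-} & \(1,5,7,7\)   & 12 & \sg{-++--++--} & \(3,3,3,3\)\\
    4 & \sg{+++--++-+} & \(3,3,7,7\)   & 16 & \sg{-+++---+-} & \(1,1,1,5\)\\
    4 & \sg{+++-+++--} & \(3,5,5,7\)   & 16 & \sg{-++--+---} & \(1,1,3,3\)\\
      &                &               & 20 & \sg{-+---+---} & \(1,1,1,1\)\\
    \bottomrule
  \end{tabular}
  \caption{Signs for the M-curves of degree nine.}
  \label{tbl:nine}
\end{table}

\section{Degree ten}\label{sct:ten}

\pg In degree ten we perturb \(K^2\) in place of \(Q^2K\). This case
is simpler, because all seven discs can be drawn in the
\((X,Y)\)-plane.

Let \(N=12\). Take \(\eta_n=1\) for odd \(n\), and choose
\(\eta_2,\eta_4,\ldots,\eta_{12}\) freely. The only minus signs in the
expanded word are the six marked letters, so all 30 spots are
positive. No two marked letters are adjacent, and exactly one is at an
end of the word. They therefore cut it into six runs of plus signs, of
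lengths \(\beta_1,\ldots,\beta_6\), and one empty interval. Table
\ref{tbl:ten} lists 22 choices of signs with the resulting lengths.

\begin{table}[htb]
  \centering\small
  \begin{tabular}{ll@{\qquad\qquad}ll}
    \toprule
    \(\eta_2\eta_4\cdots\eta_{12}\) & Nest sizes &
    \(\eta_2\eta_4\cdots\eta_{12}\) & Nest sizes\\
    \midrule
    \sg{++++++} & \(1,1,1,1,1,25\)  & \sg{++--++} & \(1,1,1,7,9,11\)\\
    \sg{+++++-} & \(1,1,1,1,3,23\)  & \sg{+++-+-} & \(1,1,3,5,5,15\)\\
    \sg{++++--} & \(1,1,1,1,7,19\)  & \sg{+---+-} & \(1,1,3,5,7,13\)\\
    \sg{+++---} & \(1,1,1,1,11,15\) & \sg{++--+-} & \(1,1,3,5,9,11\)\\
    \sg{++++-+} & \(1,1,1,3,5,19\)  & \sg{+--++-} & \(1,1,3,7,9,9\)\\
    \sg{+----+} & \(1,1,1,3,7,17\)  & \sg{++-+--} & \(1,1,5,5,7,11\)\\
    \sg{+++--+} & \(1,1,1,3,9,15\)  & \sg{+--+--} & \(1,1,5,7,7,9\)\\
    \sg{++---+} & \(1,1,1,3,11,13\) & \sg{++-+-+} & \(1,3,5,5,5,11\)\\
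    \sg{+++-++} & \(1,1,1,5,7,15\)  & \sg{+--+-+} & \(1,3,5,5,7,9\)\\
    \sg{++-+++} & \(1,1,1,5,11,11\) & \sg{+-+-++} & \(1,5,5,5,7,7\)\\
    \sg{+---++} & \(1,1,1,7,7,13\)  & \sg{+-+-+-} & \(3,5,5,5,5,7\)\\
    \bottomrule
  \end{tabular}
  \caption{Signs for the M-curves of degree ten.}
  \label{tbl:ten}
\end{table}

\paragraph{Seven rectangles.}\label{pg:rectangles} Apply
\ref{pg:blow_up} to all six pits, with \(\deg h\leq5\). Then
\[\deg a=6,\qquad\deg A_2\leq5,\qquad\deg A_1\leq18,\qquad
  \deg A_0=25.\]
Replacing \(X\) by \(-X\) if necessary, assume that the coefficient
\(c\) of \(X^{25}\) in \(P_0\) is negative. Let \(\kappa\) be the
coefficient of \(X^6Y^3\). The lines \(X=\xi_k\) divide the plane into
seven strips. Since \(P_0\) is cubic in \(Y\) inside each strip, we
can choose in each a point outside the spots where \(P_0<0\). For
\(\delta>0\) and \(\mu\geq0\), put
\[P=P_0+\delta\left(Y^2+\mu X^{13}\right)^2+\kappa\mu X^{19}Y.\]

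First let \(\mu=0\). Fix \(\delta\) so small that the spots and the
seven negative points persist. We have \(P>0\) on each line
\(X=\xi_k\). If \(X\) and \(Y\) are given the weights \(4\) and
\(25\), the part of \(P\) of highest weight is
\(\delta Y^4+cX^{25}\). This is positive on \(X\leq0\) away from the
origin. Hence \(P>0\) on the whole line \(X=-R\) for large \(R\). Fix
such a line to the left of all spots, chosen points and lines
\(X=\xi_k\).

On each of these seven lines, \(P\) is a quartic in \(Y\) with leading
coefficient \(\delta\) and no real root. This is an open condition. So
we can fix a small \(\mu>0\) for which \(P\) is still positive on the
seven lines, and the spots and negative points persist.

Now, for the weights \(2\) and \(13\), the part of \(P\) of highest
weight is \(\delta(Y^2+\mu X^{13})^2\). This is positive on
\(X\geq0\) away from the origin, so \(P>0\) on the line \(X=R'\) for
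large \(R'\). Finally, \(P>0\) on the segments
\([-R,R']\times\{\pm H\}\) for large \(H\). The lines \(X=\xi_k\) thus
cut \([-R,R']\times[-H,H]\) into seven rectangles satisfying
conditions (1) and (2) of Lemma \ref{lma:count}. They contain
\(\beta_1,\ldots,\beta_6\) and \(0\) spots, in some order.

\paragraph{Proof of Theorem \ref{thm:ten}.} After substituting
\(\mu^{-1/13}X\) for \(X\), the polynomial of \ref{pg:rectangles}
takes the form
\[P=\delta(Y^2+X^{13})^2+\kappa'X^6Y(Y^2+X^{13})
  +\sum_{2i+13j\leq50}c_{i,j}X^iY^j.\]
Using Lemma \ref{lma:theta} with \(d=10\), put
\[F_\eps=\delta K^2+\eps\kappa'QN_1K
  +\sum_{2i+13j\leq50}c_{i,j}\,\eps^{52-2i-13j}\,\theta_{i,j}.\]
This has plane degree at most ten, and
\(\eps^{-52}F_\eps(\eps^2X,\eps^{13}Y)\to P\) by \eqref{eq:rescale}.
The convergence is uniform on the rectangles. So for small \(\eps>0\),
the rescaled rectangles and spots satisfy conditions (1) and (2) of
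Lemma \ref{lma:count} for \(F_\eps\). Condition (3) is the equality
\(7+30=\frac12\cdot9\cdot8+1\). Six of the rectangles give nests of
sizes \(\beta_1,\ldots,\beta_6\), and the seventh gives an empty
exterior oval. \qed

\begin{thebibliography}{99}

\bibitem{Chevallier} B.~Chevallier. Four M-curves of degree 8. {\em
    Funct. Anal. Appl.} 36 (2002), 76--78.

\bibitem{Chislenko} Yu.~S.~Chislenko. M-curves of degree ten. {\em J.
    Soviet Math.} 26 (1984).

\bibitem{DIK} A.~Degtyarev, I.~Itenberg and V.~Kharlamov. On
  deformation types of real elliptic surfaces. {\em Amer. J. Math.}
  130 (2008).

\bibitem{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and
  T.~Szemberg. Very general monomial valuations of \(\PP^2\) and a
  Nagata type conjecture. {\em Comm. Anal. Geom.} 25 (2017).

\bibitem{ESU} J.~Evans, A.~Simonetti and G.~Urz\'ua. Tropical methods
  for stable octic double planes. arXiv preprint, 2024.

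\bibitem{GJKW} Z.~Geiselmann, M.~Joswig, L.~Kastner and M.~Wack.
  Complete enumeration of maximal T-curves in degrees eight and nine.
  arXiv:2611.16659.

\bibitem{Hacking} P.~Hacking. Compact moduli of plane curves. {\em
    Duke Math. J.} 124 (2004).

\bibitem{Harnack} A.~Harnack. Ueber die Vieltheiligkeit der ebenen
  algebraischen Curven. {\em Math. Ann.} 10 (1876), 189--198.

\bibitem{Korchagin1} A.~B.~Korchagin. Construction of new M-curves of
  9th degree. In {\em Real Algebraic Geometry}, Lecture Notes in Math.
  1524, Springer, 1992.

\bibitem{Korchagin2} A.~B.~Korchagin. Smoothing of 6-fold singular
  points and constructions of 9th degree M-curves. {\em Amer. Math.
    Soc. Transl. (2)} 173 (1996).

\bibitem{Manetti} M.~Manetti. Normal degenerations of the complex
  projective plane. {\em J. Reine Angew. Math.} 419 (1991).

\bibitem{Orevkov8} S.~Yu.~Orevkov. New M-curve of degree 8. {\em
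    Funct. Anal. Appl.} 36 (2002), 247--249.

\bibitem{OrevkovRET} S.~Yu.~Orevkov. Riemann existence theorem and
  construction of real algebraic curves. {\em Ann. Fac. Sci. Toulouse
    Math. (6)} 12 (2003), 517--531.

\bibitem{OrevkovNests} S.~Yu.~Orevkov. Complex orientation formulas
  for M-curves of degree \(4d+1\) with 4 nests. {\em Ann. Fac. Sci.
    Toulouse Math. (6)} 19 (2010), 13--26.

\bibitem{OrevkovViro} S.~Yu.~Orevkov and O.~Ya.~Viro. Congruence
  modulo 8 for real algebraic curves of degree 9. {\em Russian Math.
    Surveys} 56 (2001), 770--771.

\bibitem{Viro} O.~Ya.~Viro. Gluing of plane real algebraic curves and
  constructions of curves of degrees 6 and 7. In {\em Topology},
  Lecture Notes in Math. 1060, Springer, 1984.

\bibitem{Yoshihara} H.~Yoshihara. On plane rational curves. {\em Proc.
    Japan Acad. Ser. A} 55 (1979).

\end{thebibliography}

\end{document}
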